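\documentclass{article}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage[letterpaper,margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ent}{\mathrm{H}}
\newcommand{\info}{\mathrm{I}}
\newcommand{\Ruz}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bTheta}{\boldsymbol{\Theta}}

\title{Marton's Conjecture with Exponent $1+o(1)$ for Matrix Doubling}
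\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Marton's conjecture, now a theorem of Gowers, Green, Manners and Tao, says that a set of doubling $K$ in an Abelian group of bounded torsion is covered by about $K^C$ cosets of a subgroup no larger than the set. The exponent $C$ has to be bigger than $1$. In this paper we show that this loss disappears when the single sum $a+a'$ is replaced by a bounded number of linear combinations. Specifically, let $A\subseteq\F_2^n$ and suppose that $|g(A^{2M})|\le(K|A|)^M$ for every $M\times 2M$ matrix $g$; the case $M=1$ is the usual hypothesis. Then $A$ is covered by $2K^{1+O(M^{-1/3})}$ cosets of a subspace of size at most $|A|$, and the exponent $1$ is optimal. In the entropic variant we determine the distance to the nearest subgroup up to a factor $1+O(M^{-1/3})$. Both results extend to all finite Abelian groups, with exponents that do not depend on the torsion. Our argument also gives a new proof of Marton's conjecture in $\F_2^n$, based on Strassen's algorithm for matrix multiplication.
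\end{abstract}

\section{Introduction}

Let $A\subseteq\F_2^n$ satisfy $|A+A|\le K|A|$. Marton conjectured (see \cite{Ruz99}) that $A$ is covered by $2K^C$ cosets of a subspace of size at most $|A|$, where $C$ is a constant. Gowers, Green, Manners and Tao \cite{GGMT23} proved this with $C=12$, and Liao \cite{Liao} lowered the exponent to $9$. For Abelian groups of torsion $m$, meaning that $mG=0$, the bound $(2K)^{O(m^3)}$ was obtained in \cite{GGMT24}.

One might hope for $C=1$, but Hamming balls show that this is false \cite{GT09}. So no refinement of these proofs can turn the doubling constant into an accurate measure of how far $A$ is from a subgroup. In this paper we show that there are accurate measures which, like the doubling constant, involve only sums of boundedly many elements of $A$.

Throughout, $G$ is a finite Abelian group of torsion $m\ge2$.\footnote{Finiteness is no restriction, because a finite subset of an Abelian group of torsion $m$ generates a finite subgroup.} A $j\times L$ matrix $g$ over $\Z_m=\Z/m\Z$ defines a map $G^L\to G^j$. For non-empty $A\subseteq G$ and an integer $M\ge1$, define the \emph{matrix doubling constant}
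\[
K_M(A):=\max_{g\in\Z_m^{M\times2M}}\frac{|g(A^{2M})|^{1/M}}{|A|}.
\]
In $\F_2^n$ we have $K_1(A)=|A+A|/|A|$. Block-diagonal matrices give $K_1(A)\le K_M(A)$, and if $A$ is covered by $N$ cosets of a subgroup of size at most $|A|$ then $K_M(A)\le N^2$. Hence in $\F_2^n$, by \cite{Liao}, every $K_M(A)$ lies between $K_1(A)$ and $4K_1(A)^{18}$.

In the statements below $\eps_M:=cM^{-1/3}$, where $c$ is an absolute constant. In particular, $\eps_M$ does not depend on the group, its torsion, the set or its doubling.

\begin{theorem}\label{thm:cover}
Let $p$ be the largest prime factor of $m$. If $A\subseteq G$ satisfies $K_M(A)\le K$, then $A$ can be covered by at most $pK^{1+\eps_M}$ cosets of a subgroup of size at most $|A|$.
\end{theorem}

Both the exponent $1$ and the factor $p$ are optimal. If $A$ is a basis of $\F_2^K$, then $K_M(A)\le K$ for all $M$, while a coset of size at most $K$ contains at most $1+\log K$ points of $A$. If $A$ is $\F_p^n$ with one point removed and $n$ is large, then $K_M(A)$ is close to $1$ and $p$ cosets are needed.

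Theorem~\ref{thm:cover} also applies under a classical hypothesis. Suppose that $A\subseteq\F_2^n$ and $|\ell A|\le K|A|$ for some $\ell\ge2$. Then $K_{\lfloor\ell/2\rfloor}(A)\le K$, so $2K^{1+O(\ell^{-1/3})}$ cosets suffice.

Next we turn to the entropic variant of the conjecture, introduced in \cite{GMT23}. The entropic Ruzsa distance is
\[
\Ruz[\bX;\bY]:=\ent(\bX'-\bY')-\tfrac12(\ent(\bX)+\ent(\bY)),
\]
with $\bX',\bY'$ independent copies of $\bX,\bY$. In $\F_2^n$, Liao \cite{Liao} found a subspace $V$ with $\Ruz[\bX;\bU_V]+\Ruz[\bY;\bU_V]\le10\,\Ruz[\bX;\bY]$, where $\bU_V$ is uniform on $V$. Some loss is again necessary: for a single biased bit $\bX=\bY$ of entropy $1/2$, the left-hand side is $1/2$ and $\Ruz[\bX;\bX]<0.22$. The entropic analog of $K_M$ is
\[
\Ruz_M[\bX;\bY]:=\max_{g\in\Z_m^{M\times2M}}\frac1M\ent\big(g(\bX^M,\bY^M)\big)-\frac12(\ent(\bX)+\ent(\bY)),
\]
where $(\bX^M,\bY^M)$ consists of $M$ copies of $\bX$ and $M$ copies of $\bY$, all independent. In $\F_2^n$ we have $\Ruz_1=\Ruz$. For this quantity we get matching upper and lower bounds for every pair of random variables.

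\begin{theorem}\label{thm:entropic}
For all random variables $\bX,\bY$ on $G$ and all $M\ge1$,
\[
\Ruz_M[\bX;\bY]\ \le\ \min_{V\le G}\big(\Ruz[\bX;\bU_V]+\Ruz[\bY;\bU_V]\big)\ \le\ (1+\eps_M)\,\Ruz_M[\bX;\bY].
\]
\end{theorem}

This gives an equally precise statement for sets. Define
\[
\sigma(A):=\min_{V\le G,\ t\in A}\frac{|A|\,|V|}{|A\cap(V+t)|^2},
\qquad
\rho_M(A):=\min_{\emptyset\ne B\subseteq A}\frac{|A|}{|B|}K_M(B).
\]
Thus $\sigma(A)^{-1/2}$ is the largest normalized correlation between $A$ and a coset. Its estimation is the main step in the proof of the exponent $9$ in \cite{Liao}.

\begin{corollary}\label{cor:correlation}
For every non-empty $A\subseteq G$ we have $\rho_M(A)\le\sigma(A)\le\rho_M(A)^{1+\eps_M}$.
\end{corollary}

For subsets of $\F_2$-vector spaces, $\rho_M$ is preserved by Freiman isomorphisms of order $2M$. Therefore such isomorphisms change $\log\sigma$ by a factor of at most $1+\eps_M$.

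We stress that our exponents approach $1$ only as $M$ grows. At $M=1$ we recover Marton's conjecture in $\F_2^n$ with an unspecified constant, and we do not determine the best exponent for the ordinary doubling constant.

For a \emph{fixed} group and $M\to\infty$, it is a familiar fact in information theory that the performance of random linear or group codes is given by an optimization over subgroups. See, e.g., \cite{LPVKP,SP}, which continue the work of K\"orner and Marton \cite{KM79}. There the block length is allowed to depend on the group and the source. The point of Theorem~\ref{thm:entropic} is that one value of $M$ works for all groups and sources, with an error proportional to the distance being measured.

\paragraph{Notation.} Logarithms are to base $2$, and all constants implied by $O(\cdot)$ are absolute. Group-valued random variables are written in bold, and $\ent$, $\info$ denote entropy and mutual information. The standard inequalities that we need are collected in Appendix~\ref{app}. For a subgroup $V$, we write $\bX/V$ for the image of $\bX$ in $G/V$, so that
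\begin{equation}\label{eq:dist}
2\Ruz[\bX;\bU_V]=\ent(\bX/V)+\big(\ent(\bX/V)+\log|V|-\ent(\bX)\big).
\end{equation}
Both terms on the right are non-negative. If $\phi$ is a function of distributions, then $\phi(\bX\mid\bZ)$ is the average of $\phi(\bX|_{\bZ=z})$ over $z\sim\bZ$. Finally, define
\[
\Delta(\bX):=\min_{V\le G}\Ruz[\bX;\bU_V],\qquad
\kappa(\bX):=\max_{u\in\Z_m^\times}\Ruz[\bX;u\bX],
\]
\[
\Psi(\bX,\bY):=\min_{V\le G}\big(\ent(\bX/V)+\ent(\bY/V)+\log|V|\big).
\]

\section{Outline of the Proof}\label{sec:outline}

For any tuple $\bS=(\bS_1,\dots,\bS_L)$, any $j\times L$ matrix $g$ and any subgroup $V$, the values $\bS_i/V$ determine $g\bS$ modulo $V^j$. Therefore
\begin{equation}\label{eq:trivial}
\ent(g\bS)\le\sum_{i=1}^L\ent(\bS_i/V)+j\log|V|.
\end{equation}
In particular $\ent(g(\bX^M,\bY^M))\le M\Psi(\bX,\bY)$ when $g$ has $M$ rows. Our task is to show that a random $g$ nearly attains this bound.

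The strategy is to grow the matrix by one row and two columns at a time, in the spirit of the cavity method \cite{ASS03}. The gain in entropy at each step is governed by the law of one new linear combination, conditioned on the previous ones. If this law is close to uniform on a coset, then the gain is at least about $\Psi(\bX,\bY)$. We show that it is that close at most steps. An inverse theorem with a poor constant is enough here, because the constant only multiplies an error term that tends to $0$ with $M$.

In more detail, let $\bS=(\bS_1,\dots,\bS_L)$ be independent random variables on $G$, and call the first $N$ of them \emph{leading}. Let $\bg$ be a random $N\times L$ matrix, independent of $\bS$, whose leading $N\times N$ block is uniform in $\mathrm{GL}_N(\Z_m)$ and whose other entries are independent and uniform in $\Z_m$. Write $\bg\bS=(\bR_1,\dots,\bR_N)$ and define
\[
\bZ_j:=(\bg,\bR_1,\dots,\bR_j),\qquad f(j):=\ent(\bR_1,\dots,\bR_j\mid\bg),\qquad \delta(j):=2f(j)-f(j-1)-f(j+1).
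\]
The law of $\bg$ is invariant under invertible row operations. Hence for $1\le j<N$ and every $u\in\Z_m$,
\begin{equation}\label{eq:symmetry}
\ent(\bR_j\mid\bZ_{j-1})=\ent(\bR_{j+1}\mid\bZ_{j-1})=\ent(\bR_j-u\bR_{j+1}\mid\bZ_{j-1})=f(j)-f(j-1).
\end{equation}
It follows that $\delta(j)=\info(\bR_j:\bR_{j+1}\mid\bZ_{j-1})\ge0$, so $f$ is concave.

When $\delta(j)$ is small, we have two almost independent variables whose difference has the same entropy as each of them. This resembles the endgame of \cite{GGMT23}, and the proof of the next lemma adapts the entropic Balog--Szemer\'edi--Gowers argument of \cite{Tao10}.

\begin{lemma}\label{lem:bsg}
For $1\le j<N$ we have $\kappa(\bR_{j+1}\mid\bZ_j)\le8\delta(j)$.
\end{lemma}

\begin{proof}
Write $\bZ=\bZ_{j-1}$, $\bP=\bR_j$, $\bQ=\bR_{j+1}$, $\delta=\delta(j)$, and let $a$ be the common value in (\ref{eq:symmetry}). Given $(\bZ,\bP,\bQ)$, sample $\bP'$ from the law of $\bP$ given $(\bZ,\bQ)$, and independently sample $\bQ'$ from the law of $\bQ$ given $(\bZ,\bP)$. Then $(\bZ,\bP',\bQ)$ and $(\bZ,\bP,\bQ')$ both have the law of $(\bZ,\bP,\bQ)$, and
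\[
\ent(\bP,\bQ,\bP',\bQ'\mid\bZ)=(2a-\delta)+2(a-\delta)=4a-3\delta.
\]
Fix a unit $u$, and consider the identity
\[
\bP'-u\bQ'=(\bP'-u\bQ)-(\bP-u\bQ)+(\bP-u\bQ').
\]
The left-hand side is a function of the pair $(\bP',\bQ')$, which has entropy at most $2a$ given $\bZ$. It is also a function of the three brackets on the right, which by (\ref{eq:symmetry}) have joint entropy at most $3a$ given $\bZ$. The pair and the brackets together determine $\bP$ and $\bQ$. By submodularity (\ref{eq:submod}),
\[
\ent(\bP'-u\bQ'\mid\bZ)\le5a-(4a-3\delta)=a+3\delta.
\]
Given $(\bZ,\bP,\bQ)$, the variables $\bP'$ and $\bQ'$ are independent, and each has conditional entropy $a-\delta$. So the distance $\Ruz[\bP';u\bQ']$ between their conditional laws is at most $4\delta$ on average.

Finally, for any two distributions $\bP',\bQ'$ and units $u,v$, the triangle inequality gives
\[
\Ruz[\bQ';v\bQ']=\Ruz[u\bQ';uv\bQ']\le\Ruz[\bP';u\bQ']+\Ruz[\bP';uv\bQ'].
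\]
Averaging over $u$ we get $\kappa(\bQ')\le2\,\E_u\Ruz[\bP';u\bQ']$. Apply this to the conditional laws, and note that the law of $\bQ'$ given $(\bZ,\bP,\bQ)$ is the law of $\bR_{j+1}$ given $\bZ_j$.
\end{proof}

To find many $j$ with $\delta(j)$ small we use a telescoping sum, as in the pinning argument of \cite{Mon08}.

\begin{lemma}\label{lem:window}
Let $i\ge0$ and $w\ge1$ be integers with $i+3w\le N$. Suppose that $|f(j)-jh|\le B$ for some reals $h,B$ and all $0\le j\le N$. Then the average of $\delta(j)$ over $i+w<j\le i+2w$ is at most $4B/w^2$.
\end{lemma}

\begin{proof}
The sequence $s(j):=f(j+1)-f(j)-h$ is non-increasing, and any $w$ consecutive terms have a sum in $[-2B,2B]$. Thus $s(i+w)\le2B/w$ and $s(i+2w)\ge-2B/w$. The $w$ values of $\delta$ in question add up to $s(i+w)-s(i+2w)$.
\end{proof}

\section{A Crude Bound for Arbitrary Torsion}\label{sec:crude}

In this section we prove the inverse theorem that we need for the error term.

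\begin{lemma}\label{lem:crude}
There is an absolute constant $C_0$ such that $\Delta(\bX)\le C_0\kappa(\bX)$ for every random variable $\bX$ on $G$.
\end{lemma}

For $G=\F_2^n$ this is the entropic theorem of \cite{GGMT23}, and with $O(m^3)$ in place of $C_0$ it follows from \cite{GGMT24}. We give a direct proof, which removes the dependence on $m$. By Lemmas~\ref{lem:bsg} and~\ref{lem:window}, what we need is to show that $f(j)-j\ent(\bX)=o(N^2)\kappa(\bX)$ when $\bS=\bX^N$. We do this by counting the additions needed to apply a matrix.

By a \emph{circuit} we mean a sequence of wires, each of which is an input or a gate. A gate computes $ua$ or $ua+vb$, where $a,b$ are distinct earlier wires and $u,v$ are units of $\Z_m$. By the Chinese remainder theorem, every element of $\Z_m$ is a sum of two or three units. Therefore any $\Z_m$-linear combination of two wires can be computed with $O(1)$ gates.

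\begin{lemma}\label{lem:circuit}
If a $j\times N$ matrix $g$ is computed by a circuit with $T$ gates, then $\ent(g\bX^N)\le j\ent(\bX)+2T\kappa(\bX)$.
\end{lemma}

\begin{proof}
Let $h=\ent(\bX)$, and let $\bW_a$ be the value of wire $a$ on input $\bX^N$. If $a$ is an input put $\bX_a=\bW_a$, and if $a$ is a gate let $\bX_a$ be a fresh independent copy of $\bX$. Let $\bTheta$ be the tuple of all differences $\bTheta_a:=\bW_a-\bX_a$. These vanish on inputs, and $\ent(\bTheta\mid\bX^N)=Th$.

For a gate $r=ua+vb$ we have
\[
\bTheta_r-u\bTheta_a-v\bTheta_b=u\bX_a+v\bX_b-\bX_r .
\]
The three copies of $\bX$ on the right are independent, so by (\ref{eq:KV}) this has entropy at most $h+2\kappa(\bX)$. The same bound holds for a gate $r=ua$. By the chain rule, $\ent(\bTheta)\le T(h+2\kappa(\bX))$, and hence $\info(\bX^N:\bTheta)\le2T\kappa(\bX)$. Given $\bTheta$, each output $\bW_a$ is determined by $\bX_a$. Therefore
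\[
\ent(g\bX^N)\le\ent(g\bX^N\mid\bTheta)+\info(\bX^N:\bTheta)\le jh+2T\kappa(\bX).\qedhere
\]
\end{proof}

The obvious circuit for a matrix has order $N^2$ gates, which is just too many. However, entropy is additive over independent copies, so we only have to pay the amortized cost.

\begin{lemma}\label{lem:strassen}
Let $N$ be a power of $2$ and $\omega=\log7<3$. Every $j\times N$ matrix $g$ with $j\le N$ satisfies
\[
\ent(g\bX^N)\le j\ent(\bX)+O(N^{\omega-1})\kappa(\bX).
\]
\end{lemma}

\begin{proof}
Multiply $g$ by an $N\times N$ array of independent copies of $\bX$. Strassen's algorithm \cite{Str69} is built from bilinear identities over $\Z$, so it remains valid when one factor has entries in $\Z_m$ and the other has entries in $G$. With $g$ fixed, it computes the product using $O(N^\omega)$ additions, subtractions and scalar multiplications. The product has $jN$ entries, and its columns are $N$ independent copies of $g\bX^N$. Lemma~\ref{lem:circuit} gives $N\ent(g\bX^N)\le jN\ent(\bX)+O(N^\omega)\kappa(\bX)$.
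\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:crude}]
Let $h=\ent(\bX)$, let $N\ge4$ be a power of $2$, and use the construction in Section~\ref{sec:outline} with $\bS=\bX^N$ and all variables leading. The function $f(j)-jh$ is concave and vanishes at $j=0$ and $j=N$. Together with Lemma~\ref{lem:strassen}, this gives
\[
0\le f(j)-jh\le O(N^{\omega-1})\kappa(\bX).
\]
By Lemma~\ref{lem:window} with $w=N/4$ and Lemma~\ref{lem:bsg}, some $j$ satisfies $\kappa(\bR_{j+1}\mid\bZ_j)\le O(N^{\omega-3})\kappa(\bX)$. Fix $N$ to be an absolute constant for which this is at most $\kappa(\bX)/2$.

For a fresh copy $\bX'$ of $\bX$, Lemma~\ref{lem:circuit} gives
\[
\ent(\bR_{j+1}-\bX'\mid\bZ_j)\le\ent(\bR_{j+1}-\bX'\mid\bg)\le h+O(\kappa(\bX)).
\]
We also have $\ent(\bR_{j+1}\mid\bZ_j)=f(j+1)-f(j)\ge h-O(\kappa(\bX))$. So there is an absolute constant $C_1>0$ such that
\begin{equation}\label{eq:halve}
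\kappa(\bR_{j+1}\mid\bZ_j)\le\tfrac12\kappa(\bX),\qquad \Ruz[\bX;\bR_{j+1}\mid\bZ_j]\le C_1\kappa(\bX).
\end{equation}

We finish by compactness, as in \cite{GGMT23}. Let $\bX^*$ minimize $\phi(\bY):=\Ruz[\bX;\bY]+4C_1\kappa(\bY)$ over all distributions $\bY$ on $G$. Apply (\ref{eq:halve}) to $\bX^*$. By the triangle inequality, the resulting conditional laws have average $\phi$ at most $\phi(\bX^*)-C_1\kappa(\bX^*)$. Minimality forces $\kappa(\bX^*)=0$, so $\bX^*$ is uniform on a coset of some subgroup $V$. Then
\[
\Ruz[\bX;\bU_V]=\phi(\bX^*)\le\phi(\bX)\le(1+4C_1)\kappa(\bX).\qedhere
\]
\end{proof}

\section{Sharp Bound for Entropic Variant}

Both theorems will follow from the next lemma. Note that it assumes no lower bound on $\ent(\bY)$. This will be important for the covering variant.

\begin{lemma}\label{lem:main}
Let $\bX,\bY$ be random variables on $G$, and write $h=\ent(\bX)$ and $\Psi=\Psi(\bX,\bY)$. Suppose that a subgroup $V_0$ and a real number $D$ satisfy
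\[
\ent(\bX/V_0)\le D,\qquad\ent(\bY/V_0)\le D,\qquad\log|V_0|\le h+D.
\]
Then for every $M\ge1$ there are an integer $j$ with $M-O(M^{2/3})\le j\le M$ and a $j\times(M+j)$ matrix $g$ such that
\[
\ent\big(g(\bX^M,\bY^j)\big)\ge jh+M(\Psi-h)-O(M^{2/3})D.
\]
\end{lemma}

First we deduce Theorem~\ref{thm:entropic}.

\begin{proof}[Proof of Theorem~\ref{thm:entropic}]
Let $k$ be the minimum in the theorem, and let $V_0$ attain it. By (\ref{eq:dist}) we have $k=\Psi-\frac12(\ent(\bX)+\ent(\bY))$, so (\ref{eq:trivial}) gives $\Ruz_M[\bX;\bY]\le k$.

Again by (\ref{eq:dist}), Lemma~\ref{lem:main} applies with $D=2k$. Extend its matrix by $M-j$ rows, each of which outputs a new copy of $\bY$. Because $\ent(\bY)\ge h-2\Ruz[\bX;\bY]\ge h-2k$, the extended matrix has output entropy at least $M\Psi-O(M^{2/3})k$. Therefore
\[
k\le\Ruz_M[\bX;\bY]+O(M^{-1/3})k .
\]
It remains to check that $k=O(\Ruz_M[\bX;\bY])$. The matrix $(I\mid-uI)$ shows that $\Ruz[\bX;u\bY]\le\Ruz_M[\bX;\bY]$ for every unit $u$, so $\kappa(\bX)\le2\Ruz_M[\bX;\bY]$ by the triangle inequality. By Lemma~\ref{lem:crude},
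\[
k\le2\Delta(\bX)+\Ruz[\bX;\bY]\le(4C_0+1)\Ruz_M[\bX;\bY].\qedhere
\]
\end{proof}

The quantity $\Psi$ enters the proof of Lemma~\ref{lem:main} through the following inequality.

\begin{lemma}\label{lem:gain}
If $\bT$ is independent of $\bX$ and $\bY$, then
\[
\ent(\bT+\bX)+\ent(\bT+\bY)\ge\ent(\bT)+\Psi(\bX,\bY)-2\Delta(\bT).
\]
\end{lemma}

\begin{proof}
Let $V$ attain $\Delta(\bT)$. By (\ref{eq:quotient}), the left-hand side is at least
\[
2\ent(\bT)-2\ent(\bT/V)+\ent(\bX/V)+\ent(\bY/V).
\]
By (\ref{eq:dist}) we have $\ent(\bT)-2\ent(\bT/V)=\log|V|-2\Delta(\bT)$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:main}]
Observe that $0\le\Psi-h\le3D$. So if $M$ is below an absolute constant, we can take $j=M$ and let $g$ output $\bX^M$. Now assume that $M$ is large, and put
\[
w:=\lceil M^{2/3}\rceil,\qquad n:=M-3w>0.
\]
For $0\le i\le n$, let $\bS^{(i)}$ consist of $i+3w$ copies of $\bX$, which are the leading variables, and $i$ copies of $\bY$, all independent. Let $f_i$ and $\delta_i$ be the functions from Section~\ref{sec:outline} for this tuple, and let $e_i(j):=f_i(j)-jh$.

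Call a matrix with $j$ rows \emph{admissible} for $\bS^{(i)}$ if its block of leading columns has rank $j$ modulo every prime dividing $m$. By the Chinese remainder theorem, this holds exactly when the block can be completed to an invertible matrix by adding rows. Right multiplication by invertible matrices is transitive on such blocks, so the first $j$ rows of $\bg$ form a uniformly random admissible matrix.

Every admissible $\gamma$ with $j$ rows satisfies
\begin{equation}\label{eq:pointwise}
\big|\ent(\gamma\bS^{(i)})-jh\big|\le3MD.
\end{equation}
Indeed, the upper bound is (\ref{eq:trivial}) with $V=V_0$. For the lower bound let $N=i+3w\le M$, condition on the copies of $\bY$, and complete the leading block of $\gamma$ to an invertible matrix. All $N$ outputs together have entropy $Nh$. By (\ref{eq:trivial}), the $N-j$ added outputs have entropy at most $ND+(N-j)(h+D)$. Hence $\ent(\gamma\bS^{(i)})\ge jh-2ND$.

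The main step is the following estimate for adding one row and two columns.

\begin{claim}\label{claim:step}
For $0\le i<n$ and $i+w<j\le i+2w$,
\[
e_{i+1}(j+1)\ge e_i(j)+(\Psi-h)-O(\delta_i(j))-O(2^{-w}MD).
\]
\end{claim}

To prove the claim, let $N=i+3w$ and let $\gamma$ be a uniformly random admissible matrix for $\bS^{(i+1)}$ with $j+1$ rows. Split it into the part $\gamma_0$ that acts on $\bS^{(i)}$ and the two columns $\gamma_1$ that act on the new copies of $\bX$ and $\bY$. Let $\mathcal E$ be the event that $\gamma_0$ is admissible and that $\gamma_1$ has rank $2$ modulo every prime $q$ dividing $m$. Every matrix in $\mathcal E$ is admissible, so $\Pr[\mathcal E]$ is at least the probability of $\mathcal E$ for a completely uniform matrix. A union bound over linear dependencies gives
\[
1-\Pr[\mathcal E]\le\sum_{q\mid m}\big(q^{j+1-N}+q^{1-j}\big)\le2\sum_{q\mid m}q^{1-w}=O(2^{-w}).
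\]
By (\ref{eq:pointwise}), conditioning on $\mathcal E$ changes the average of $\ent(\gamma\bS^{(i+1)})$ by $O(2^{-w}MD)$.

Given $\mathcal E$, the matrices $\gamma_0$ and $\gamma_1$ are independent, and $\gamma_0$ is uniformly admissible. Apply invertible row operations, depending only on $\gamma_1$, that turn its columns into the $j$th and $(j+1)$th unit vectors. This changes neither the output entropy nor the law of $\gamma_0$. Therefore, with $\bR_1,\bR_2,\dots$ and $\bZ_1,\bZ_2,\dots$ defined from $\bS^{(i)}$, the average output entropy given $\mathcal E$ is
\begin{align*}
&f_i(j-1)+\ent(\bR_j+\bX,\ \bR_{j+1}+\bY\mid\bZ_{j-1})\\
&\quad\ge f_i(j-1)+\ent(\bR_j+\bX\mid\bZ_{j-1},\bR_{j+1})+\ent(\bR_{j+1}+\bY\mid\bZ_j,\bX)\\
&\quad=f_i(j-1)+\ent(\bR_{j+1}+\bX\mid\bZ_j)+\ent(\bR_{j+1}+\bY\mid\bZ_j)&&\text{(swap rows $j$ and $j+1$)}\\
&\quad\ge f_i(j-1)+\ent(\bR_{j+1}\mid\bZ_j)+\Psi-2\Delta(\bR_{j+1}\mid\bZ_j)&&\text{(by Lemma~\ref{lem:gain})}\\
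&\quad=f_i(j)-\delta_i(j)+\Psi-2\Delta(\bR_{j+1}\mid\bZ_j)\\
&\quad\ge f_i(j)+\Psi-(1+16C_0)\delta_i(j).&&\text{(by Lemmas~\ref{lem:crude} and~\ref{lem:bsg})}
\end{align*}
Subtracting $(j+1)h$ proves the claim.

Now fix $s$ with $w<s\le2w$, and sum the claim over $0\le i<n$ with $j=i+s$. The function $e_0$ is concave and vanishes at $0$ and $3w$, so $e_0(s)\ge0$. We get
\[
e_n(n+s)\ge n(\Psi-h)-O\Big(\sum_{i<n}\delta_i(i+s)\Big)-O(2^{-w}M^2D).
\]
By (\ref{eq:pointwise}) and Lemma~\ref{lem:window}, for each $i$ the average of $\delta_i(i+s)$ over $s$ is at most $12MD/w^2$. Also $n(\Psi-h)\ge M(\Psi-h)-9wD$. So some $s$ satisfies
\[
e_n(n+s)\ge M(\Psi-h)-O\big(w+M^2/w^2+2^{-w}M^2\big)D=M(\Psi-h)-O(M^{2/3})D.
\]
Take $j=n+s$, which lies between $M-2w$ and $M$, and fix an admissible matrix with $j$ rows whose output entropy is at least the average. It acts on $M$ copies of $\bX$ and $n\le j$ copies of $\bY$. Adding zero columns gives the required $g$.
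\end{proof}

\section{Sharp Bound for Covering Variant}

The usual way to pass from entropy to covering \cite{GMT23,GGMT23,Liao} is to find one coset that contains much of $A$ and then apply Ruzsa's covering lemma. This costs an extra factor of $K$, which we cannot afford. Instead we apply Lemma~\ref{lem:main} to every distribution on $A$, and combine the resulting subgroups by the minimax theorem and the standard uncrossing technique for submodular functions.

\begin{lemma}\label{lem:minimax}
Let $p$ be the largest prime factor of $m$. Suppose that $\Psi(\bU_A,\bY)\le\log|A|+r$ for every random variable $\bY$ on $A$. Then $A$ can be covered by at most $p2^r$ cosets of a subgroup of size at most $|A|$.
\end{lemma}

\begin{proof}
Define
\[
F(\bY,V):=\ent(\bY/V)+\ent(\bU_A/V)+\log|V|-\log|A|.
\]
This is a continuous concave function of the law of $\bY$, and there are finitely many subgroups $V$. By the minimax theorem, there is a distribution $\mu$ on subgroups such that
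\begin{equation}\label{eq:mixed}
\E_{V\sim\mu}F(\bY,V)\le r\quad\text{for every $\bY$ on $A$.}
\end{equation}
The set of such $\mu$ is compact. Choose one that maximizes $\E_{V\sim\mu}(\log|V|)^2$.

We claim that the support of $\mu$ is a chain. For subgroups $V,V'$, the pair $(\bY/V,\bY/V')$ determines $\bY/(V\cap V')$, and each member of the pair determines $\bY/(V+V')$. The same holds for $\bU_A$, and $|V\cap V'||V+V'|=|V||V'|$. So (\ref{eq:submod}) gives
\[
F(\bY,V\cap V')+F(\bY,V+V')\le F(\bY,V)+F(\bY,V').
\]
If $V$ and $V'$ were incomparable members of the support, we could move an equal amount of mass from each of them to $V\cap V'$ and $V+V'$ respectively. This would preserve (\ref{eq:mixed}) and strictly increase $\E(\log|V|)^2$, a contradiction.

Refine the support of $\mu$ to a maximal chain of subgroups of $G$. Its consecutive indices are primes dividing $m$. Let $W$ be the largest member with $|W|\le|A|$, so that $|W|\ge|A|/p$. Consider any $V$ in the support of $\mu$. If $V\subseteq W$, then
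\[
\ent(\bY/W)\le\ent(\bY/V)\le F(\bY,V),
\]
because $\ent(\bU_A/V)+\log|V|\ge\log|A|$. If $V\supseteq W$, then
\[
\ent(\bY/W)\le\ent(\bY/V)+\log|V|-\log|W|\le F(\bY,V)+\log p.
\]
By (\ref{eq:mixed}), we conclude that $\ent(\bY/W)\le r+\log p$ for every $\bY$ on $A$. To finish, choose one point of $A$ from each coset of $W$ that meets $A$, and let $\bY$ be uniform on these points.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cover}]
Let $\bX=\bU_A$ and $h=\log|A|$. The matrix $(I\mid-uI)$ shows that $|A-uA|\le K|A|$ for every unit $u$, where $uA$ denotes the dilate of $A$. Hence $\kappa(\bX)\le\log K$. By Lemma~\ref{lem:crude} and (\ref{eq:dist}), there is a subgroup $V_0$ for which $\ent(\bX/V_0)$ and $\log|V_0|-h$ are both at most $2C_0\log K$.

Let $\bY$ be any random variable on $A$, independent of $\bX$. By (\ref{eq:quotient}) and $|A+A|\le K|A|$,
\[
\ent(\bY/V_0)\le\ent(\bX/V_0)+\ent(\bX+\bY)-h\le(2C_0+1)\log K.
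\]
So Lemma~\ref{lem:main} applies with $D=(2C_0+1)\log K$. Extend its matrix by $M-j$ rows, each of which outputs a new copy of $\bX$. We obtain an $M\times2M$ matrix whose inputs all lie in $A$ and whose output entropy is at least $M\Psi(\bX,\bY)-O(M^{2/3})\log K$. Since $K_M(A)\le K$, this entropy is at most $M(h+\log K)$. Therefore
\[
\Psi(\bX,\bY)\le h+\big(1+O(M^{-1/3})\big)\log K,
\]
and Lemma~\ref{lem:minimax} completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:correlation}]
If $B=A\cap(V+t)$, then $K_M(B)\le|V|/|B|$. This gives $\rho_M(A)\le\sigma(A)$.

Conversely, let $B$ attain $\rho_M(A)$. Since $\Ruz_M[\bU_B;\bU_B]\le\log K_M(B)$, Theorem~\ref{thm:entropic} and (\ref{eq:dist}) give a subgroup $V$ with
\[
2\ent(\bU_B/V)+\log|V|-\log|B|\le(1+\eps_M)\log K_M(B).
\]
Some coset of $V$ contains at least $2^{-\ent(\bU_B/V)}|B|$ points of $B$. Using this coset in the definition of $\sigma(A)$, we get
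\[
\sigma(A)\le\frac{|A|}{|B|}K_M(B)^{1+\eps_M}\le\rho_M(A)^{1+\eps_M}.\qedhere
\]
\end{proof}

\appendix
\section{Basic Entropy Inequalities}\label{app}

Besides the chain rule and the concavity of entropy, we use the following standard facts. Proofs can be found in \cite{Tao10} and in the appendix of \cite{GGMT23}.

\paragraph{Submodularity.} Suppose that $\bT$ is a function of $\bP$ and also a function of $\bQ$, and that $\bW$ is a function of the pair $(\bP,\bQ)$. Then
\begin{equation}\label{eq:submod}
\ent(\bW)+\ent(\bT)\le\ent(\bP)+\ent(\bQ).
\end{equation}
The same holds when all four entropies are conditioned on a further variable.

\paragraph{Ruzsa Distance.} The distance $\Ruz$ is symmetric, and it does not change when either variable is translated. In addition:
\begin{itemize}
\item $\Ruz[\bX;\bY]\le\Ruz[\bX;\bZ]+\Ruz[\bZ;\bY]$ (the triangle inequality).
\item $|\ent(\bX)-\ent(\bY)|\le2\Ruz[\bX;\bY]$.
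\item $\Ruz[\bX;\bX]=0$ exactly when $\bX$ is uniform on a coset of a subgroup.
\end{itemize}

\paragraph{Sums of Independent Variables.} For independent $\bT,\bX,\bY$ we have $\ent(\bT+\bX)\ge\ent(\bX)$, as well as the Kaimanovich--Vershik inequality
\begin{equation}\label{eq:KV}
\ent(\bT+\bX+\bY)-\ent(\bT+\bY)\le\ent(\bT+\bX)-\ent(\bT).
\end{equation}
With $\bY=\bU_V$ the left-hand side is $\ent((\bT+\bX)/V)-\ent(\bT/V)$, and therefore
\begin{equation}\label{eq:quotient}
\ent(\bT+\bX)-\ent(\bT)\ge\ent(\bX/V)-\ent(\bT/V).
\end{equation}

\begin{thebibliography}{GGMT26}

\bibitem[ASS03]{ASS03}
M.~Aizenman, R.~Sims, and S.~L. Starr.
\newblock Extended variational principle for the Sherrington--Kirkpatrick spin-glass model.
\newblock \emph{Phys. Rev. B}, 68:214403, 2003.

\bibitem[GGMT25]{GGMT23}
W.~T. Gowers, B.~Green, F.~Manners, and T.~Tao.
\newblock On a conjecture of Marton.
\newblock \emph{Ann. of Math.}, 201(2), 2025. arXiv:2311.05762.

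\bibitem[GGMT26]{GGMT24}
W.~T. Gowers, B.~Green, F.~Manners, and T.~Tao.
\newblock Marton's conjecture in abelian groups with bounded torsion.
\newblock \emph{Ann. Fac. Sci. Toulouse Math.}, 35(1):1--33, 2026.

\bibitem[GMT23]{GMT23}
B.~Green, F.~Manners, and T.~Tao.
\newblock Sumsets and entropy revisited.
\newblock arXiv:2306.13403, 2023.

\bibitem[GT09]{GT09}
B.~Green and T.~Tao.
\newblock Freiman's theorem in finite fields via extremal set theory.
\newblock \emph{Combin. Probab. Comput.}, 18(3):335--355, 2009.

\bibitem[KM79]{KM79}
J.~K\"orner and K.~Marton.
\newblock How to encode the modulo-two sum of binary sources.
\newblock \emph{IEEE Trans. Inform. Theory}, 25(2):219--221, 1979.

\bibitem[Lia24]{Liao}
J.-J. Liao.
\newblock Improved exponent for Marton's conjecture in $\F_2^n$.
\newblock arXiv preprint, April 2024.

\bibitem[LPV$^+$13]{LPVKP}
V.~Lalitha, N.~Prakash, K.~Vinodh, P.~V. Kumar, and S.~S. Pradhan.
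\newblock Linear coding schemes for the distributed computation of subspaces.
\newblock arXiv:1302.5021, 2013.

\bibitem[Mon08]{Mon08}
A.~Montanari.
\newblock Estimating random variables from random sparse observations.
\newblock \emph{Eur. Trans. Telecommun.}, 19(4):385--403, 2008.

\bibitem[Ruz99]{Ruz99}
I.~Z. Ruzsa.
\newblock An analog of Freiman's theorem in groups.
\newblock \emph{Ast\'erisque}, 258:323--326, 1999.

\bibitem[SP13]{SP}
A.~G. Sahebi and S.~S. Pradhan.
\newblock Abelian group codes for source coding and channel coding.
\newblock arXiv:1305.1598, 2013.

\bibitem[Str69]{Str69}
V.~Strassen.
\newblock Gaussian elimination is not optimal.
\newblock \emph{Numer. Math.}, 13:354--356, 1969.

\bibitem[Tao10]{Tao10}
T.~Tao.
\newblock Sumset and inverse sumset theory for Shannon entropy.
\newblock \emph{Combin. Probab. Comput.}, 19(4):603--639, 2010.

\end{thebibliography}

\end{document}
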